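\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\numberwithin{equation}{section}
\begin{document}

\title{On the stable homology of the Uhlenbeck compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We fix a smooth complex projective surface $X$, a polarization $H$, and a line bundle $L$ such that $(L,H)$ is odd. Let $M_n$ be the moduli space of stable torsion free sheaves of rank 2 with determinant $L$ and $c_2=n$, and $N_n\subset M_n$ the open set of vector bundles. The Uhlenbeck compactification
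$$
U_n=\coprod_{j\leq n}N_j\times S^{n-j}X
$$
is a projective contraction of $M_n$ ([Li1], [Mo]). Adding a fixed point $x_0\in X$ to the $0$-cycle defines an embedding $\sigma:U_n\to U_{n+1}$.

Atiyah and Jones [A-J] asked whether the homology of instanton moduli spaces becomes independent of the charge. This was proved for $S^4$ by Boyer, Hurtubise, Mann and Milgram [BHMM], for ruled surfaces by Hurtubise and Milgram [H-M], and for rational surfaces by Gasparim [G]. Taubes [T] determined the limit on every 4-manifold, but without a stable range. Coskun and Woolf [C-W] studied the analogous question for $M_n$. On an arbitrary surface, Li [Li2] computed the first two Betti numbers of $N_n$ for $n\gg0$. As for $U_n$, Baranovsky [Ba] related its intersection cohomology to the cohomology of the spaces $M_j$ when these are smooth. These results do not give the ordinary homology of $U_n$. This space is singular and contains $N_j$ for all small $j$, and on a surface of general type little is known about these strata.

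Our purpose is to settle the stability problem for $U_n$ on every surface. We shall prove (Theorem \ref{thm:main}) that, for a constant $c$,
$$
\sigma_*:H_i(U_n,\Z)\longrightarrow H_i(U_{n+1},\Z)
\quad\text{is an isomorphism for}\quad i<\frac n2-c\sqrt n .
$$
We shall also identify the limit away from the prime 2. For any one bundle $E_0\in N_{n_0}$, the inclusion $\{E_0\}\times S^{n-n_0}X\subset U_n$ is an isomorphism on $H_i(\ \cdot\ ,\Z[1/2])$ in the same range. In particular, the stable Betti numbers of $U_n$ are the coefficients of
\begin{equation}\label{eq:P}
\frac{(1+t)^{b_1(X)}(1+t^3)^{b_1(X)}}{(1-t^2)^{b_2(X)}(1-t^4)} .
\end{equation}
We do not compute the 2-primary torsion of the limit. Higher rank and strictly semi-stable sheaves are not treated either.

In section 1, we shall show that $H^i_c(N_n,\Z)=0$ for $i<n/2-c\sqrt n$. We restrict bundles to a curve $D$ with $(D^2)$ close to $n$. Where the restriction is semi-stable, we use theta divisors and Artin's vanishing theorem. Where it is unstable, an elementary transformation along $D$ lowers the discriminant, and the inverse transformations of a given bundle form a union of two affine varieties of large dimension. Describing the unstable locus by inverse transformations is a technique of Maruyama [M], Friedman [F] and Yoshioka [Y, Sect. 1]. Combining it with the determinant line bundle in order to reach the boundary is an idea of O'Grady [O] and Li [Li2].

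In section 2, we shall forget the $0$-cycles. This gives a compact quotient $Y_n$ of $U_n$, and we show that it becomes $\Z[1/2]$-acyclic as $n$ grows. As in Taubes [T] and Artamkin [Ar], bundles are joined to each other at the cost of increasing $c_2$.

In section 3, we shall deduce the main theorem from the map $U_n\to Y_n$, whose fibres are symmetric products of $X$.

\vspace{1pc}

Notation.\newline
Replacing $H$ by an odd multiple, we assume that $H$ is very ample, and we write $E(e)$ for $E\otimes\cO_X(eH)$. We set $\Delta:=4n-(L^2)$. Stability means slope stability, which here coincides with semi-stability. The constants implied by $O(\ )$ depend only on $(X,H,L)$. Varieties may be reducible. They carry the classical topology, and cohomology means sheaf cohomology.

For a variety $S$, let $v(S)$ be the smallest $i$ such that $H^i_c(S,\Lambda)\neq0$ for some field $\Lambda$, and set $v(\emptyset)=\infty$. By the universal coefficient theorem, $H^i_c(S,A)=0$ for all $i<v(S)$ and all abelian groups $A$.

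\section{Moduli spaces of vector bundles}
\subsection{Preliminaries}

\begin{lem}\label{lem:v}
$(1)$ If $S'\subset S$ is closed, then $v(S)\geq\min\{v(S'),v(S\setminus S')\}$.\newline
$(2)$ If every fibre of a morphism $S\to S'$ satisfies $v\geq w$, then $v(S)\geq w$.\newline
$(3)$ If $S$ is a union of $s+1$ open subvarieties, and these and all their intersections satisfy $v\geq w$, then $v(S)\geq w-s$.\newline
$(4)$ If $P\to S$ is a principal bundle under $\Gamma=\C^h\rtimes\C^*$, then $v(S)\geq v(P)-2h-1$.
\end{lem}

\begin{proof}
For (1), (2) and (3), use the long exact sequence, the Leray spectral sequence and the Mayer--Vietoris spectral sequence with compact supports. In (4), the group $\Gamma$ is connected, and $H^*_c(\Gamma,\Lambda)$ begins in degree $2h+1$. Hence the lowest non-zero group $H^j_c(S,\Lambda)$ survives in the Leray spectral sequence, and $H_c^{j+2h+1}(P,\Lambda)\ne0$.
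\end{proof}

\begin{lem}\label{lem:artin}
Assume that $S$ is locally the zero set of $b$ functions on a smooth variety of dimension at least $d+b$, where $b$ may vary. Let $S\to S'$ be an affine morphism, and $S'\to S''$ a proper morphism to an affine variety with fibres of dimension at most $f$. Then $v(S)\geq d-f$.
\end{lem}

\begin{proof}
We use the perverse $t$-structure. Restriction to the zero set of one function lowers perverse degrees by at most one. Hence $\Lambda_S\in{}^pD^{\geq d}$. The direct image with compact supports preserves ${}^pD^{\geq0}$ for an affine morphism, and sends it to ${}^pD^{\geq -f}$ for $S'\to S''$ [BBD, 4.1, 4.2.4]. We apply these facts to $S\to S'\to S''\to \mathrm{pt}$.
\end{proof}

\begin{lem}\label{lem:lf}
Let $\cF$ be a flat family of torsion free sheaves of rank $2$ on $X$ parametrized by a variety $T$. Then the inclusion of $\{t\mid\cF_t\text{ is locally free}\}$ into $T$ is an affine morphism.
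\end{lem}

\begin{proof}
The question is local around a point $t$. For $e\gg0$, a general section of $\cF_t(e)$ has finitely many zeros as a section of $\cF_t^{\vee\vee}(e)$, so its cokernel is torsion free. After shrinking $T$, we get an exact sequence
$$
0\to\cO_{X\times T}\to\cF(e)\to I_{\mathcal Z}\otimes\mathcal M\to0,
$$
where $\mathcal M$ is a line bundle and $\mathcal Z$ is finite and flat over $T$. The extension class defines a homomorphism $\cO_{\mathcal Z}\to\mathcal Ext^1(I_{\mathcal Z}\otimes\mathcal M,\cO)$. Both sheaves are finite and flat of the same degree over $T$, and they commute with base change. A member of the family is locally free if and only if this homomorphism is surjective on the corresponding fibre. This is the non-vanishing of one determinant.
\end{proof}

We shall use the following known facts.

(a) $M_n$ is projective and has a universal family $\cF$ [H-L, Cor. 4.6.7]. It satisfies the local assumption of Lemma \ref{lem:artin} with $d=\Delta-3\chi(\cO_X)$ [H-L, 2.A, 4.5].

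(b) For $u\in K(X)$, we set $\lambda(u):=\det Rp_{M_n*}(\cF\otimes u)$. Let $h:=[\cO_H]$ and
$$
\mathcal L:=\lambda\bigl(-2h+\chi(F\otimes h)[\cO_x]\bigr),\qquad F\in M_n,\ x\in X.
$$
There is a surjective morphism $\gamma$ from $M_n$ to a projective scheme $U_n$ such that a positive power of $\mathcal L$ is the pull-back of an ample line bundle. Two sheaves $F$ have the same image if and only if they have the same double dual and the same $0$-cycle $z_F$ of $F^{\vee\vee}/F$ ([Li1], [H-L, Thms. 8.2.8, 8.2.11]). We take this as the definition of $U_n$.

(c) The quotients of $\cO_X^{\oplus2}$ of length $l>0$ supported at a given point form a variety of dimension $2l-1$ ([Li1], [E-L]). By the Bogomolov inequality, $\deg z_F\leq\Delta/4$. Hence the fibres of $\gamma$ have dimension at most $\Delta/2$.

\subsection{Line subbundles on curves}

\begin{lem}\label{lem:curve}
Let $D$ be a smooth projective curve of genus $g$, $p$ a point of $D$, and $B$ a smooth connected affine variety. Let $V$ be a vector bundle of rank $2$ on $D\times B$, of degree $d$ along $D$, which is trivial on $\{p\}\times B$. Let $\Phi$ be the variety of pairs $(t,A)$, where $t\in B$ and $A\subset V_t$ is a line subbundle of degree $a$. Then
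$$
v(\Phi)\geq\dim B+d-2a-g .
$$
\end{lem}

\begin{proof}
Let $\mathcal A$ be the Poincar\'e bundle on $D\times\Pic^a(D)$ which is trivial at $p$. Let $\overline\Phi$ be the scheme of non-zero homomorphisms $A\to V_t$ up to scalars. We represent the direct image of $\mathcal A^{\vee}\otimes V$ on $\Pic^a(D)\times B$ by a complex $C^0\to C^1$ of vector bundles. Then $\overline\Phi$ is the zero scheme of a section of $C^1(1)$ on the bundle of lines in $C^0$. By the Riemann--Roch theorem, it satisfies the local assumption of Lemma \ref{lem:artin} with the number
$$
w:=\dim B+d-2a-g+1 .
$$

We show that $\cO(1)$ is ample on $\overline\Phi$. Since $\overline\Phi\to B$ is proper, it suffices to check this on each fibre. We embed $V_t$ in $P^{\oplus2}$, where $P$ is a line bundle of large degree. Then $\overline\Phi_t$ maps injectively to the bundle of lines in $\mathcal P^{\oplus2}$, where $\mathcal P$ is the direct image of $\mathcal A^\vee\otimes P$ on $\Pic^a(D)$. The dual of the Picard bundle $\mathcal P$ is ample [ACGH, Ch. VII, Prop. 2.2], which proves the assertion. Evaluation at $p$ gives two sections of $\cO(1)$. Their non-vanishing loci $\overline\Phi_1,\overline\Phi_2$ are affine and cover $\Phi$.

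The inclusion $\Phi\subset\overline\Phi$ is also affine. Indeed, near a given point we can choose an exact sequence $0\to P_1\to V\to P_2\to0$, with $P_1,P_2$ line bundles, such that $A\to P_2$ is non-zero. On the zero divisor of this map we get a homomorphism $A\to P_1$, and $A$ is a subbundle exactly when the norm of this homomorphism does not vanish.

Thus $\Phi$ is the union of the two affine varieties $\Phi\cap\overline\Phi_i$. Lemma \ref{lem:artin} and Lemma \ref{lem:v} (3) give $v(\Phi)\geq w-1$.
\end{proof}

\subsection{Semi-stable restrictions}
Let $k$ be a positive even integer and $D\in|kH|$ a smooth curve of genus $g\geq2$. Then $g=(D^2)/2+O(k)$. We denote by $N^{ss}\subset N_n$ the open set of bundles whose restriction to $D$ is semi-stable.

\begin{prop}\label{prop:ss}
$v(N^{ss})\geq\Delta/2-3\chi(\cO_X)-(3g-3)$.
\end{prop}

\begin{proof}
Let $W$ be a vector bundle of rank $\rho>0$ on $D$ with $\chi(F\otimes W)=0$ for $F\in M_n$. The line bundle $\lambda(W)^{-1}$ has a canonical section, whose non-vanishing locus is
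$$
M_W:=\{F\in M_n\mid H^*(D,F_{|D}\otimes W)=0\}.
$$
In $K(X)$, the class $[W]-\rho kh$ is a combination of classes of points. Since the determinant is fixed, $\lambda([\cO_x])$ does not depend on $x$. Comparing Euler characteristics, we get $\lambda(W)^{-2}\cong\mathcal L^{\rho k}$. By (b), $M_W$ is therefore the inverse image of an affine open set in the Stein factorization of $\gamma$. By (a), (c) and Lemmas \ref{lem:artin} and \ref{lem:lf},
\begin{equation}\label{eq:MW}
v(N_n\cap M_W)\geq\Delta/2-3\chi(\cO_X).
\end{equation}

By Faltings [Fa, Thm. I.2], a vector bundle $V$ on $D$ is semi-stable if and only if $H^*(V\otimes W)=0$ for some vector bundle $W\neq0$. Applying this to a direct sum, we see that one $W$ can be chosen for finitely many semi-stable bundles of the same slope. The moduli space of semi-stable bundles on $D$ of rank 2 and determinant $L_{|D}$ has dimension $3g-3$, and $H^*(V\otimes W)\neq0$ is a closed condition on it. Hence we can choose $W_1,\dots,W_{3g-2}$ successively so that each one lowers the dimension of the intersection of these closed sets, until it is empty. Then $N^{ss}=\bigcup_i(N_n\cap M_{W_i})$. Since $M_W\cap M_{W'}=M_{W\oplus W'}$, the claim follows from \eqref{eq:MW} and Lemma \ref{lem:v} (3).
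\end{proof}

\subsection{Unstable restrictions}
We shall use the Harder--Narasimhan stratification of a flat family. It has finitely many strata, the type is upper semi-continuous, and on each stratum there is a relative filtration with flat quotients [N]. By Lemma \ref{lem:v} (1), it is enough to bound $v$ on each stratum.

Let $b$ be an integer with $\delta:=2b-(L,D)>0$. Let $N^b\subset N_n$ be the stratum of bundles $E$ with an exact sequence of vector bundles
$$
0\to K\to E_{|D}\to Q\to0,\qquad \deg K=b .
$$
We set $E':=\ker(E\to Q)$. This is a vector bundle with determinant $L':=L(-D)$ and $c_2(E')=n-b$. Hence
\begin{equation}\label{eq:disc}
4c_2(E')-({L'}^2)=\Delta-2\delta-(D^2).
\end{equation}
There is an exact sequence $0\to Q(-D)\to E'_{|D}\to K\to0$, and $E(-D)=\ker(E'\to K)$. These two constructions work in families and are inverse to each other. For $A=Q(-D)\subset E'_{|D}$, the number $d-2a$ of Lemma \ref{lem:curve} is $\delta+(D^2)$.

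The next lemma shows that the stability of $E$ imposes no condition on $A$.

\begin{lem}\label{lem:stab}
Let $E'$ be a vector bundle of rank $2$ with determinant $L'$, and $E'_{|D}\to K$ a surjection onto a line bundle of degree $b$. Then $E:=\ker(E'\to K)(D)$ is stable if and only if $(G,H)<(L,H)/2$ for every invertible subsheaf $G\subset E'$.
\end{lem}

\begin{proof}
The condition is necessary because $E'\subset E$. Conversely, let $G\subset E$ be invertible with $(G,H)\geq(L,H)/2$. Then $(G,D)\geq(L,D)/2>\deg Q$, where $Q=E/E'$. Hence $G\to Q$ is zero, that is, $G\subset E'$.
\end{proof}

\begin{prop}\label{prop:us}
$v(N^b)\geq\min\{(D^2)/2,\ n-(D^2)/2\}-O(k)$, uniformly in $b$.
\end{prop}

\begin{proof}
Since $k$ is even, $(L',H)$ is odd. So $E'$ is either stable or not semi-stable.

We first consider the open set of $N^b$ where $E'$ is stable. It maps to the moduli space of the bundles $E'$. By Lemma \ref{lem:stab}, the fibre over $E'$ is the whole variety $\Phi$ of Lemma \ref{lem:curve} for $V=E'_{|D}$ and $B$ a point. Hence this open set satisfies
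$$
v\geq\delta+(D^2)-g\geq(D^2)/2-O(k).
$$

On the complement, $E'$ has a Harder--Narasimhan filtration
\begin{equation}\label{eq:HN}
0\to G\to E'\to I_Z\otimes L'\otimes G^{-1}\to0 .
\end{equation}
We set $\xi:=2G-L'$ and $z:=\operatorname{length}Z$. Then $0<(\xi,H)<(D,H)$ by Lemma \ref{lem:stab}, and \eqref{eq:disc} becomes
\begin{equation}\label{eq:z}
4z-(\xi^2)=\Delta-2\delta-(D^2).
\end{equation}
Each stratum maps to $\Pic(X)\times\Hilb^z_X$. By Lemma \ref{lem:v} (2), we only have to bound $v(S)$ for the non-empty fibre $S$ over a pair $(G,Z)$.

Let $B\subset\Ext^1(I_Z,\xi)$ be the set of classes for which the extension \eqref{eq:HN} is locally free. It is affine by Lemma \ref{lem:lf}. Since $\Hom(I_Z,\xi)=H^0(\xi)$, we have
$$
\dim B\geq h^0(\xi)+z-\chi(\xi).
$$
For $p\in D\setminus Z$, the universal extension is trivial on $\{p\}\times B$. Let $\Phi$ be the variety of Lemma \ref{lem:curve} for its restriction to $D\times B$. In every extension \eqref{eq:HN}, $G$ has the largest degree among the invertible subsheaves. So every point of $\Phi$ defines a point of $S$ by Lemma \ref{lem:stab}. Isomorphisms between the bundles $E'$ preserve the filtration. Modulo scalars, they are given by the group $\Gamma=H^0(\xi)\rtimes\C^*$, where $\C^*$ rescales the extension class. Thus a lift of a point of $S$ to $\Phi$ is an isomorphism, modulo scalars, of $E'$ with a member of the universal extension. Such isomorphisms exist locally on $S$. Hence $\Phi\to S$ is a principal $\Gamma$-bundle. By Lemma \ref{lem:curve}, Lemma \ref{lem:v} (4) and \eqref{eq:z},
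\begin{align*}
v(S)&\geq z-\chi(\xi)+\delta+(D^2)-g-h^0(\xi)-1\\
&=\frac\Delta4+\frac\delta2+\frac{((D-K_X)^2)-((\xi-K_X)^2)}4-h^0(\xi)-\chi(\cO_X)-2 .
\end{align*}
The Hodge index theorem gives $((\xi-K_X)^2)\leq(\xi-K_X,H)^2/(H^2)\leq(D^2)+O(k)$. Restricting $\xi,\xi-H,\xi-2H,\dots$ to a smooth member of $|H|$, we also get
$$
h^0(\xi)\leq\sum_{j=0}^k\bigl(j(H^2)+1\bigr)=(D^2)/2+O(k).
$$
Therefore $v(S)\geq n-(D^2)/2-O(k)$.
\end{proof}

\begin{thm}\label{thm:van}
There is a constant $c$, depending only on $(X,H,L)$, such that $v(N_n)\geq n/2-c\sqrt n$ for all $n\geq1$.
\end{thm}

\begin{proof}
We may assume that $n$ is large. We choose the even integer $k$ so that $(D^2)=n+O(\sqrt n)$. Then $g=n/2+O(\sqrt n)$, and the bounds in Propositions \ref{prop:ss} and \ref{prop:us} are both $n/2-O(\sqrt n)$.
\end{proof}

\section{Spaces of double duals}
\subsection{Preliminaries}
We give the set $Y_n:=\coprod_{j\leq n}N_j$ the quotient topology for the surjection $M_n\to Y_n$, $F\mapsto F^{\vee\vee}$.

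Let $F_0,F_1\in M_n$. An isomorphism $\det F_0\cong L$ gives
\begin{equation}\label{eq:hom}
\Hom(F_1^{\vee\vee},F_0^{\vee\vee})=\Hom(F_0\otimes F_1,L).
\end{equation}
By stability, this space has dimension at most one, and its non-zero elements are isomorphisms. In families, the right hand side is represented by the linear scheme of a coherent sheaf on the base [EGA, 7.7.8]. Hence the condition $F_0^{\vee\vee}\cong F_1^{\vee\vee}$ is closed, and $Y_n$ is a compact Hausdorff space.

The scheme $\mathbb P(\cF)$ of quotients $F\to\cO_x$ is proper and surjective over $M_n\times X$, and the kernel defines a morphism $\mathbb P(\cF)\to M_{n+1}$. It follows that $Y_n\to Y_{n+1}$ is a closed embedding, and that the addition maps
\begin{equation}\label{eq:add}
U_n\times S^lX\longrightarrow U_{n+l}
\end{equation}
are continuous. The open set $Y_n\setminus Y_{n-1}$ is homeomorphic to $N_n$.

\begin{lem}\label{lem:cont}
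Let $T$ be a variety, $\Omega\subset X\times T$ an open set whose complement is finite over $T$, and $\mathcal G$ a vector bundle of rank $2$ on $\Omega$. Assume that every $\mathcal G_t$ extends to a stable vector bundle $G_t$ on $X$ with determinant $L$. Then $t\mapsto G_t$ is a continuous map $T\to Y_n$ for some $n$.
\end{lem}

\begin{proof}
We may assume that $T$ is irreducible. Over the smooth locus of $T$, we extend $\mathcal G$ to a reflexive sheaf. It is locally free outside a set of codimension at least 3, hence over a dense open set $T^0\subset T$. This gives a morphism $T^0\to M_n$ for some $n$. Let $T'\subset T\times M_n$ be the closure of its graph. Since $T'\to T$ is proper and surjective, it is enough to show that $F^{\vee\vee}\cong G_t$ for all $(t,F)\in T'$.

We take a discrete valuation ring mapping to $T'$, with closed point $(t,F)$ and generic point over $T^0$. On the open set where the pull-backs of $\mathcal G$ and $\cF$ are both vector bundles, they are isomorphic over the generic point. Multiplying the isomorphism by a power of the uniformizer, we get a homomorphism which is regular and non-zero along the closed fibre. It induces a non-zero map $G_t\to F^{\vee\vee}$, which is an isomorphism by stability.
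\end{proof}

\subsection{Construction of a homotopy}
We fix $m$ with $Y_m\neq\emptyset$. We call a section \emph{good} if its zero set is finite.

\begin{lem}\label{lem:good}
Let $q$ be a positive integer. If $e\gg0$, then for all $E\in Y_m$ the sections which are not good have codimension at least $q$ in $H^0(E(e))$.
\end{lem}

\begin{proof}
Let $C$ be a union of $2q$ members of $|H|$, no three of which have a common point. Every curve has at least $q$ points in common with $C$. Since $Y_m$ is a bounded family, for $e\gg0$ the vanishing at any $q$ distinct points imposes $2q$ conditions on $H^0(E(e))$. The points move on $C$ with $q$ parameters.
\end{proof}

Let $e$ satisfy $-e(H^2)<(L,H)/2$. The curves of degree less than $e(H^2)+(L,H)/2$ form a bounded family, say of dimension at most $\mu$. Let $Z_1\subset X$ be a general finite set with
$$
\#Z_1>\max\{\mu+m+e(L,H)+e^2(H^2),\ h^0(K_X\otimes L(2e))\}.
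$$
Each of these curves contains at most $\mu$ points of $Z_1$. Moreover $Z_1$ has the Cayley--Bacharach property for $K_X\otimes L(2e)$. So there is a vector bundle $E_1$ with $\det E_1=L$ and a section $s_1\in H^0(E_1(e))$ whose zero scheme is $Z_1$ [H-L, Thm. 5.1.1].

Let $E\in Y_m$ be given with an isomorphism $\det E\cong L$, and let $s\in H^0(E(e))$ be a good section with zero set $Z$. For $\tau\in\C$, we consider the complex
\begin{equation}\label{eq:monad}
\begin{gathered}
\cO_X(-e)\xrightarrow{\ \alpha\ }E\oplus E_1\xrightarrow{\ \beta\ }L(e),\\
\alpha=(\tau s,(1-\tau)s_1),\qquad \beta(u,u_1)=\tau\,s\wedge u+(1-\tau)\,s_1\wedge u_1 .
\end{gathered}
\end{equation}
Outside $Z\cup Z_1$, the sheaf $\ker\beta/\im\alpha$ is a vector bundle of rank 2 with determinant $L$. It is a Baer sum of the two Serre extensions. We denote its extension to a vector bundle on $X$ by $G_\tau(E,s)$.

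\begin{lem}\label{lem:path}
$G_0(E,s)\cong E$, $G_1(E,s)\cong E_1$, and $G_\tau(E,s)$ is stable for every $\tau$.
\end{lem}

\begin{proof}
The two isomorphisms follow at once from \eqref{eq:monad}. Let $\tau\neq0$. Then $\alpha$ and $\beta$ have rank one on all of $X\setminus Z$. There $(0,s_1)$ defines a section of $G_\tau(E,s)(e)$ with zero set $Z_1\setminus Z$. Suppose that $G$ is an invertible subsheaf of $G_\tau(E,s)$ with $(G,H)>(L,H)/2$. It does not map into $\cO_X(-e)$. Taking the wedge product with our section, we get a curve in $|L(e)\otimes G^{-1}|$ which contains $Z_1\setminus Z$. Since $\#Z\leq c_2(E(e))\leq m+e(L,H)+e^2(H^2)$, this contradicts the choice of $Z_1$.
\end{proof}

There is no family of sheaves on $Y_m$, so we cannot choose $s$ on $Y_m$ itself. We shall choose it on a space with the same cohomology in low degrees.

\begin{prop}\label{prop:null}
For every $p$, there is $m'\geq m$ such that $\widetilde H^i(Y_{m'},A)\to\widetilde H^i(Y_m,A)$ is zero for all $i<p$ and all $\Z[1/2]$-modules $A$.
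\end{prop}

\begin{proof}
The line bundle $\det\cF\otimes L^{-1}$ comes from $M_m$. It has a square root on a projective variety $T$ which is finite and surjective over $M_m$ [B-G, Lem. 2.1]. After twisting, we get a family $\{F_x\}_{x\in T}$ with a fixed isomorphism of its determinant with $L$.

Let $R$ be the set of $(x_0,\dots,x_p,\varphi_1,\dots,\varphi_p)$, where $x_j\in T$ and $\varphi_j:F_{x_j}^{\vee\vee}\to F_{x_0}^{\vee\vee}$ is an isomorphism of determinant 1. We set $\varphi_0:=\mathrm{id}$. On the linear scheme \eqref{eq:hom} over $T\times T$, the determinant is a function of degree 2 which vanishes only on the zero section. So the locus $\det=1$ is a double cover of the projectivization. Hence $R$ is a projective variety. The $\varphi_j$ are isomorphisms of vector bundles on the open set of $X\times R$ where all $F_{x_j}$ are locally free.

Let $\Sigma$ be the standard $p$-simplex with coordinates $t=(t_0,\dots,t_p)$. We identify two points of $R\times\Sigma$ if they have the same $t$, and the same $x_j$ and $\varphi_j^{-1}\varphi_i$ for all $i,j$ with $t_i,t_j>0$. This relation is closed, so the quotient $J$ is a compact Hausdorff space. It has a projection $J\to Y_m$.

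We fix $E\in Y_m$ and an isomorphism $\det E\cong L$. Let $T_E$ be the non-empty projective variety of pairs $(x,\psi)$, where $\psi:F_x^{\vee\vee}\to E$ has determinant 1. The fibre of $J$ over $E$ is the quotient by $\pm1$ of the join of $p+1$ copies of $T_E$. This join is $(p-1)$-connected, and 2 is invertible on $A$. By the proper base change theorem, we get
\begin{equation}\label{eq:J}
H^i(Y_m,A)\cong H^i(J,A)\qquad(i<p).
\end{equation}

We set $l:=m-(L^2)/4$ and choose $q$ with $2(q-l)>2\dim R+p$. Let $e$ be so large that Lemma \ref{lem:good} holds and the spaces $H^0(F_x(e))$ form a vector bundle $\cV$ on $T$. Let $\Xi$ be a finite dimensional real vector space of continuous semi-algebraic sections of $\cV$ which spans every fibre. For $u=(u_0,\dots,u_p)\in\Xi^{p+1}$ and $(r,t)\in R\times\Sigma$, we set
$$
s_u(r,t):=\sum_{j=0}^pt_j\,\varphi_j(u_j(x_j))\in H^0(F_{x_0}^{\vee\vee}(e)).
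$$
For fixed $(r,t)$, this is linear in $u$, and its image is a complex subspace of codimension at most $l$. Hence the $u$ for which $s_u(r,t)$ is not good have real codimension at least $2(q-l)$. This exceeds the real dimension of $R\times\Sigma$, and the incidence set is semi-algebraic. So we can fix $u$ such that $s_u(r,t)$ is good for all $(r,t)$.

We now apply Lemma \ref{lem:cont} to the variety of all $(r,w_0,\dots,w_p,\tau)$ with $w_j\in\cV_{x_j}$, $\tau\in\C$ and $\sum_j\varphi_j(w_j)$ good, and to the cohomology of \eqref{eq:monad}. By Lemma \ref{lem:path}, we obtain a continuous map
$$
R\times\Sigma\times[0,1]\longrightarrow Y_{m'},\qquad
(r,t,\tau)\longmapsto G_\tau\bigl(F_{x_0}^{\vee\vee},s_u(r,t)\bigr)
$$
for some $m'\geq m$. Identified points of $R\times\Sigma$ give pairs $(E,s)$ which are isomorphic with determinant 1. Hence this map factors through $J\times[0,1]$. It is a homotopy from $J\to Y_m\subset Y_{m'}$ to the constant map $E_1$. Together with \eqref{eq:J}, this proves the proposition.
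\end{proof}

\begin{cor}\label{cor:acyclic}
For every $i$ and all sufficiently large $m$, we have $\widetilde H^i(Y_m,A)=0$ for all $\Z[1/2]$-modules $A$.
\end{cor}

\begin{proof}
We have $H^*(Y_j,Y_{j-1};A)=H^*_c(N_j,A)$. By Theorem \ref{thm:van}, if $m$ is large, then $\widetilde H^i(Y_{m'},A)\to\widetilde H^i(Y_m,A)$ is an isomorphism for all $m'\geq m$. By Proposition \ref{prop:null}, it is zero for some $m'$.
\end{proof}

\section{Uhlenbeck compactifications}
\subsection{}
We fix a bundle $E_0\in N_{n_0}$, and define $\iota:S^{n-n_0}X\to U_n$ by $z\mapsto(E_0,z)$.

\begin{thm}\label{thm:main}
Let $X$ be any smooth complex projective surface, and assume that $(L,H)$ is odd. There is a constant $c$, depending only on $(X,H,L,n_0)$, such that the following hold for $n\geq\max\{1,n_0\}$ and $i<n/2-c\sqrt n$.\newline
$(1)$ $\sigma_*:H_i(U_n,\Z)\to H_i(U_{n+1},\Z)$ is an isomorphism.\newline
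$(2)$ $\iota_*:H_i(S^{n-n_0}X,\Z[1/2])\to H_i(U_n,\Z[1/2])$ is an isomorphism.
\end{thm}

Let $\pi:U_n\to Y_n$ be the projection. The addition map $U_j\times S^{n-j}X\to U_n$ of \eqref{eq:add} is proper, and it is bijective over $\pi^{-1}(N_j)$. Hence we have a homeomorphism
\begin{equation}\label{eq:strata}
\pi^{-1}(N_j)\cong N_j\times S^{n-j}X .
\end{equation}
We also recall Steenrod's theorem [St, \S22]: since $X$ is connected, $H_i(S^lX,S^{l-1}X;\Z)=0$ for $i<l$. In our notation,
\begin{equation}\label{eq:St}
v\bigl(S^l(X\setminus\{x_0\})\bigr)\geq l .
\end{equation}

\begin{proof}[Proof of $(1)$]
By \eqref{eq:strata}, the complement of the closed subvariety $\sigma(U_n)$ in $U_{n+1}$ is stratified by the spaces $N_j\times S^{n+1-j}(X\setminus\{x_0\})$, $j\leq n+1$. By Theorem \ref{thm:van}, \eqref{eq:St} and the K\"unneth formula, their cohomology with compact supports vanishes in degrees less than
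$$
j/2-O(\sqrt n)+(n+1-j)\ \geq\ n/2-O(\sqrt n).
$$
Hence $H^i(U_{n+1},\sigma(U_n);A)=0$ in this range for every abelian group $A$, which implies (1).
\end{proof}

\subsection{}
We set $A:=\Z[1/2]$.

\begin{lem}\label{lem:const}
If $b<n-m$, then $R^b\pi_*A$ is a constant sheaf on $Y_m$.
\end{lem}

\begin{proof}
Let $f:M_m\to Y_m$ be the projection. The map $M_m\times S^{n-m}X\to U_n$, $(F,z)\mapsto(F^{\vee\vee},z_F+z)$ lies over $f$. It induces a homomorphism from $f^*R^b\pi_*A$ to the constant sheaf $H^b(S^{n-m}X,A)$. At a point $F$ with $F^{\vee\vee}\in N_j$, this is the pull-back by
$$
S^{n-m}X\longrightarrow S^{n-j}X,\qquad z\longmapsto z_F+z .
$$
Since $S^{m-j}X$ is connected, the pull-back does not depend on $z_F$, and it is an isomorphism by \eqref{eq:St}. So we have an isomorphism of sheaves which is constant along the fibres of $f$. As $f$ is proper and surjective, it descends to $Y_m$.
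\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(2)$]
We fix $i$. By Theorem \ref{thm:van} and Corollary \ref{cor:acyclic}, we can choose $m\geq n_0$ such that $v(N_j)>i+1$ for all $j>m$, and such that $Y_m$ has no reduced cohomology in degrees at most $i+1$ with coefficients in any $A$-module. Let $n>m+i$. By \eqref{eq:strata},
$$
H^i(U_n,A)\cong H^i(\pi^{-1}(Y_m),A).
$$
By Lemma \ref{lem:const}, $H^a(Y_m,R^b\pi_*A)=0$ for $0<a\leq i+1$ and $b\leq i$. Hence the Leray spectral sequence gives
$$
H^i(\pi^{-1}(Y_m),A)\cong H^0(Y_m,R^i\pi_*A)\cong H^i(\pi^{-1}(E_0),A).
$$
Thus, in each fixed degree, $\iota^*$ is an isomorphism for $n\gg0$. By the universal coefficient theorem, the same holds for $\iota_*$. Finally, $\iota$ commutes with the addition of $x_0$. By (1) and \eqref{eq:St}, both homology groups have reached their limits when $i<n/2-c\sqrt n$, for a suitable $c$. This proves (2).
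\end{proof}

\begin{cor}
In degrees less than $n/2-c\sqrt n$, the ring $H^*(U_n,\mathbb Q)$ agrees with the free graded commutative algebra on $\bigoplus_{j>0}H^j(X,\mathbb Q)$. In particular, the Betti numbers of $U_n$ in these degrees are given by \eqref{eq:P}.
\end{cor}

\begin{proof}
This algebra is the stable rational cohomology of the symmetric products of $X$ (cf. [Mac]).
\end{proof}

\end{document}
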